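\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\s{\sigma}
\def\D{\Delta}\def\G{\Gamma}\def\e{\varepsilon}
\def\PB{\mathbf{P}}\def\PC{\mathcal{P}}\def\FC{\mathcal{F}}\def\BC{\mathcal{B}}
\def\MC{\mathcal{M}}\def\NC{\mathcal{N}}\def\OC{\mathcal{O}}
\def\wt{\widetilde}\def\ov{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
Kowalenko and Mautner proved that the algebra of a generic Euclidean oriented matroid program is quasi-hereditary and Koszul. We give a short proof of their theorem. It rests on a basis of paths whose independence follows from a triangularity argument, and it uses no topology, face rings or dual algebra.

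By a separate argument, we show that the algebra is Koszul for every generic program. This answers a question of Kowalenko and Mautner.
\end{abstract}

\title{A path basis for category $\OC$ of an oriented matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{KM}, Kowalenko--Mautner attached a graded algebra $A=A(\PB,U)$ to a generic oriented matroid program $\PB$ and a parameter space $U$. For realizable data it is the algebra of Braden--Licata--Proudfoot--Webster \cite{GDKD}, whose modules form a block of hypertoric category $\OC$. In this paper we derive the main structural properties of $A$ directly from its presentation.

\subsection{Category $\OC$ for oriented matroids}
The simple modules $L_\a$, their projective covers $P_\a$ and the standard modules $V_\a$ are indexed by the set $\PC$ of bounded feasible sign vectors. This set carries a cone relation $\preceq$, and $\PB$ is called \emph{Euclidean} when that relation generates a partial order. All definitions are recalled below. The main theorem of \cite{KM}, Theorem 1.11 there, is the following.

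\begin{thm}[Kowalenko--Mautner]\label{thm-main}
Let $\PB$ be a generic Euclidean program and $U$ a parameter space over any field. Then $A(\PB,U)$ is quasi-hereditary and Koszul. Each $P_\a$ has a filtration whose subquotients are the $V_\g$ with $\g\succeq\a$, each occurring once.
\end{thm}

It is easy to filter $P_\a$ by \emph{quotients} of standard modules. The difficulty is to show that these quotients are not proper. In \cite{KM}, following \cite{GDKD}, this is done by computing $\dim A$. One builds a second algebra $B$ from face rings and identifies $A$ with the algebra $B$ of the dual program. One then shows that the underlying simplicial complexes are PL balls or spheres, concludes that their face rings are Cohen--Macaulay, and counts vertices in the dual program.

\subsection{Main results}
We replace this chain of arguments by the half-page proof of Theorem~\ref{thm-basis}. By definition, $A$ is a specialization of an algebra $\wt A$ over the polynomial ring $R=\Sym U^\perp$. Writing $p_{\a\b}$ for a shortest path from $\a$ to $\b$, we show that the elements
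\[ p_{\a\g}\,p_{\g\b},\qquad \a\preceq\g\succeq\b, \]
form an $R$-basis of $\wt A$. The point is to check independence before specializing. Each cone gives a representation of $\wt A$ in which paths act by monomials, and the proposed basis is triangular with respect to these representations.

The standard filtrations can be read off from the basis, and two applications of the resulting filtration of $A$ give Koszulity. Beyond the basic properties of oriented matroids and elementary homological algebra, we use two textbook inputs, both also used in \cite{KM}: the duality theorem of oriented matroid programming, and the description of shortest paths in a tope graph. No result of \cite{KM} or \cite{GDKD} is assumed.

For non-Euclidean programs the standard filtrations need not exist \cite[Example 7.10]{KM}. Whether Koszulity survives was asked in \cite[Section 1.3]{KM}, and the question is recorded as open in \cite{EM}. The last section, which is not needed for Theorem~\ref{thm-main}, answers it.

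\begin{thm}\label{thm-general}
For every generic program $\PB$ and parameter space $U$, the algebra $A(\PB,U)$ is Koszul, with Koszul dual $A(\PB^\vee,U^\perp)$.
\end{thm}

This also recovers the quadratic duality of \cite[Theorem 1.10]{KM}.

\subsection{Related work}
The spanning half of Theorem~\ref{thm-basis} and the resolution in Proposition~\ref{prop-res} come from \cite[Theorems 5.23 and 5.24]{GDKD} and their counterparts in \cite{KM}. The basis is implicit in those proofs, and is cellular in the sense of Graham--Lehrer \cite{GL}. Our contribution is the direct proof of independence, which imitates restriction to fixed points in equivariant cohomology. The representations it uses are a form of the standard modules of $\wt A$, studied for realizable programs by Lauda--Licata--Manion \cite{LLM}. The passage from linear resolutions of standard modules to Koszulity is due to \'Agoston--Dlab--Luk\'acs \cite{ADL}; we prove the case we need in a few lines.

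The result closest to Theorem~\ref{thm-general} is due to Eberhardt--Mautner \cite[Theorem 6.5]{EM}. Without a Euclidean hypothesis, they prove Koszul duality for two algebras indexed by all feasible topes, with no objective function and no parameter relations.

\subsection{Outline of paper}
Section~\ref{sec-comb} contains the combinatorics. In Section~\ref{sec-A} we define $A$ and construct the basis. Section~\ref{sec-mod} proves Theorem~\ref{thm-main} (Theorems~\ref{thm-qh} and~\ref{thm-koszul}), and Section~\ref{sec-general} proves Theorem~\ref{thm-general}.

\section{Combinatorial setup}\label{sec-comb}

In this section we label the bounded feasible sign vectors by bases and prove one lemma about this labelling. Our reference for oriented matroids is \cite{OM}.

\subsection{Generic programs}
For a function $Y$ with values in $\{0,+,-\}$, let $z(Y)$ be its zero set. We say that $Y$ \emph{conforms} to $Y'$ on a set $S$ if $Y(i)\in\{0,Y'(i)\}$ for all $i\in S$. The composition $Y\circ Y'$ is obtained by filling the zeros of $Y$ with the entries of $Y'$. We use the following properties of oriented matroids.
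\begin{itemize}
\item Covectors are closed under negation and composition. Each covector (resp.\ vector) is a composition of cocircuits (resp.\ circuits) conforming to it.
\item (Elimination) If covectors $Y,Y'$ have opposite nonzero signs at $i$, then some covector vanishes at $i$ and equals $Y\circ Y'$ wherever $Y$ and $Y'$ do not have opposite nonzero signs.
\item (Orthogonality) A vector and a covector with equal nonzero signs at one element have opposite nonzero signs at another.
\end{itemize}

Let $E=\{1,\dots,n\}$. A \emph{program} $\PB=(\wt\MC,g,f)$ is an oriented matroid $\wt\MC$ on $E\sqcup\{g,f\}$ in which $g$ is not a loop and $f$ is not a coloop. Put $\NC=\wt\MC\backslash f$, and let $M$ be the matroid underlying $\NC/g$, of rank $d$. A \emph{feasible covector} is a covector $Y$ of $\NC$ with $Y(g)=+$; we usually regard it as a function on $E$. A \emph{direction} is a covector $Z$ of $\wt\MC/g$, and it is \emph{increasing} if $Z(f)=+$. Composing a feasible covector and a direction on $E$, in either order, gives a feasible covector.

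We always assume that $\PB$ is \emph{generic}: cocircuits of $\NC$ that are nonzero at $g$ have exactly $d$ zeros, and circuits of $\wt\MC/g$ that are nonzero at $f$ have exactly $n-d$ zeros. Thus both are indexed, up to sign, by the bases $b$ of $M$. Let $Y_b$ be the feasible cocircuit with zero set $b$, and let $X_b$ be the circuit of $\wt\MC/g$ with support $b\cup\{f\}$ and $X_b(f)=+$.

Some $Y_b$ conforms to any given feasible covector $Y$, so $z(Y)$ is independent in $M$. Hence every function $z(Y)\to\{0,+,-\}$ is the restriction of a direction, and by composing we find:
\begin{equation}\label{eq-fill}
\text{a feasible covector stays feasible if any of its zeros are replaced by signs.}
\end{equation}

\subsection{Bounded feasible sign vectors}
A \emph{sign vector} is an element of $\{+,-\}^E$. It is \emph{bounded} if no increasing direction conforms to it on $E$. Let $\FC$ and $\BC$ be the sets of feasible and of bounded sign vectors, and put $\PC=\FC\cap\BC$. We write $\a^S$ for $\a$ with its signs reversed on $S$, and $\a^i=\a^{\{i\}}$. Let $S_{\a\b}$ be the set where $\a$ and $\b$ differ.

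For a basis $b$, let $\mu(b)$ be the sign vector equal to $X_b$ on $b$ and to $Y_b$ on $E\setminus b$. A nonzero direction cannot vanish on all of $b$, so orthogonality with $X_b$ gives:
\begin{equation}\label{eq-orth}
\text{a nonzero direction $Z$ that conforms to $\mu(b)$ on $b$ has $Z(f)=-$.}
\end{equation}
In other words, $Y_b$ is an optimal vertex of $\mu(b)$, so $\mu$ is the map of \cite[Corollary 2.15]{KM}. The next lemma appears, with a different proof, inside the proof of \cite[Theorem 7.14]{KM}.

\begin{lem}\label{lem-sep}
If $a\ne b$ are bases, then $\mu(a)$ and $\mu(b)$ differ at some element of the symmetric difference $a\triangle b$.
\end{lem}

\begin{proof}
Extend $Y_b$ and $-Y_a$ to covectors of $\wt\MC$ and eliminate $g$. The result is a nonzero direction $Z$ equal to $0$ on $a\cap b$, to $\mu(b)$ on $a\setminus b$, and to $-\mu(a)$ on $b\setminus a$. If $\mu(a)=\mu(b)$ on $a\triangle b$, then $Z$ conforms to $\mu(a)$ on $a$ and $-Z$ conforms to $\mu(b)$ on $b$. By \eqref{eq-orth}, both $Z(f)$ and $-Z(f)$ are then negative, which is absurd.
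\end{proof}

\begin{prop}
The map $\mu$ is a bijection from the set of bases of $M$ to $\PC$.
\end{prop}

\begin{proof}
It lands in $\PC$ by \eqref{eq-fill} and \eqref{eq-orth}, and is injective by Lemma~\ref{lem-sep}. Let $\a\in\PC$. The duality theorem of Bland and Lawrence \cite[Theorems 10.1.12 and 10.1.13]{OM} states that there are a feasible covector $Y$ and a vector $X$ of $\wt\MC/g$ with $X(f)=+$, both conforming to $\a$ on $E$, whose supports in $E$ are disjoint. Choose $Y_a$ conforming to $Y$ and $X_b$ conforming to $X$. Then $b\subset z(Y)\subset a$, so $a=b$ and $\a=\mu(b)$.
\end{proof}

\subsection{The cone relation}
For $\a\in\PC$, put $b_\a=\mu^{-1}(\a)$.

\begin{defi}
For $\a,\b\in\PC$, write $\b\preceq\a$ if $\b$ agrees with $\a$ on $b_\a$. The program is \emph{Euclidean} if the transitive closure of $\preceq$ is a partial order.
\end{defi}

\begin{cor}\label{cor-cone}
Let $\a\in\PC$.
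\begin{enumerate}
\item If $S\subset b_\a$, then $\a^S$ is feasible.
\item Every sign vector that agrees with $\a$ on $b_\a$ is bounded.
\item If $i\in b_\a$ and $\a^i\in\PC$, then $\a\prec\a^i$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq-fill} and \eqref{eq-orth}. In (3), Lemma~\ref{lem-sep} forces $i\notin b_{\a^i}$.
\end{proof}

\begin{remark}
The Euclidean property is also defined by asking that the graph of feasible vertices and edges, oriented by $f$, have no directed cycle. The two definitions agree \cite[Lemma 2.25]{KM}, and the implication that matters here is quickly checked. Suppose $Y_b$ conforms to $\a$ on $b_\a$ and $b\ne b_\a$. Choose $i\in b\setminus b_\a$ and the increasing direction $Z$ that vanishes on $b\setminus i$. The edge $Y_b\circ Z$ still conforms to $\a$ on $b_\a$. By \eqref{eq-orth} its other end is not $Z$, so it is a feasible vertex with the same property. If there are no directed cycles, this walk ends at $Y_{b_\a}$. Thus $\b\preceq\a$ yields a directed path from $Y_{b_\b}$ to $Y_{b_\a}$, and $\preceq$ generates a partial order.
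\end{remark}

\section{The algebra $A$}\label{sec-A}

\subsection{Generators and relations}
Fix a field $k$. Let $\{t_i\}$ be the standard basis of $k^E$ and $\{u_i\}$ the dual basis. A \emph{parameter space} is a subspace $U\subset k^E$ that projects isomorphically to $k^b$ for every basis $b$ of $M$. Fix one, and put $R=\Sym U^\perp\subset k[u]=k[u_1,\dots,u_n]$. The $u_i$ with $i\in b$ span a complement to $U^\perp$, so
\begin{equation}\label{eq-R}
R\xrightarrow{\ \sim\ }k[u]/(u_i\mid i\in b)\qquad\text{for every basis }b.
\end{equation}
We abbreviate $\prod_{i\in S}u_i$ to $u_S$, and similarly for other variables.

Let $Q$ be the quiver with vertex set $\FC$ and an arrow $\a\to\a^i$, with \emph{label} $i$, whenever both ends are feasible. In its path algebra $kQ$, write $e_\a$ for the trivial path at $\a$ and $p(\a_0,\dots,\a_r)$ for the path through $\a_0,\dots,\a_r$. Paths compose from left to right.

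\begin{defi}[{\cite[Definition 3.1]{KM}}]
The algebra $\wt A$ is the quotient of $kQ\otimes_k k[u]$ by the relations
\begin{enumerate}
\item[(A1)] $e_\a=0$ for $\a\in\FC\setminus\PC$;
\item[(A2)] $p(\a,\a^i,\a^{\{i,j\}})=p(\a,\a^j,\a^{\{i,j\}})$ if $i\ne j$ and all four vertices are feasible;
\item[(A3)] $p(\a,\a^i,\a)=u_ie_\a$ if $\a$ and $\a^i$ are feasible.
\end{enumerate}
We set $A=A(\PB,U)=\wt A/(U^\perp)=\wt A\otimes_Rk$.
\end{defi}

Both algebras are graded, with arrows in degree $1$ and the $u_i$ in degree $2$. Reversing paths defines an anti-involution of each.

\subsection{Taut paths}\label{subsec-taut}
A path is \emph{taut} if it changes no sign twice. In the tope graph of an oriented matroid, any two topes are joined by a taut path \cite[Section 4.2]{OM}. By a theorem of Cordovil--Moreira (\cite{CM}, \cite[Proposition 4.4.7]{OM}), any two such paths are related by a sequence of moves, each of which exchanges the two halves of the polygon of topes around a covector of corank two.

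Apply this to two feasible topes of $\NC$. The paths never change the sign of $g$, so the covectors of corank one and two that occur are feasible. Their zero sets are independent, and so have one and two elements respectively. Hence the paths lie in $Q$ and the moves are instances of (A2). As in \cite[Section 3.2]{KM}, the taut paths from $\a$ to $\b$ therefore define a single element $p_{\a\b}\in\wt A$.

\begin{lem}\label{lem-mult}
For $\a,\b,\g\in\FC$ we have $p_{\a\b}\,p_{\b\g}=u_{S_{\a\b}\cap S_{\b\g}}\,p_{\a\g}$. In particular, $e_\a\wt Ae_\b=k[u]\,p_{\a\b}$.
\end{lem}

\begin{proof}
Multiplying by one arrow at a time, we may assume $\g=\b^i$. If $i\notin S_{\a\b}$, the concatenation is taut. Otherwise $p_{\a\b}=p_{\a\g}p_{\g\b}$ and (A3) applies.
\end{proof}

\subsection{A basis of paths}
From here to the end of Section~\ref{sec-mod}, assume that $\PB$ is Euclidean, and fix a total order $\le$ on $\PC$ extending $\preceq$. Let $\wt J_{\ge\g}$ and $\wt J_{>\g}$ be the ideals of $\wt A$ generated by the $e_\d$ with $\d\ge\g$ and $\d>\g$ respectively. Define
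\[ c^\g_{\a\b}=p_{\a\g}\,p_{\g\b}\qquad\text{for }\a,\b,\g\in\PC\text{ with }\a,\b\preceq\g. \]

\begin{thm}\label{thm-basis}
The elements $c^\d_{\a\b}$ form an $R$-basis of $\wt A$, and those with $\d\ge\g$ span $\wt J_{\ge\g}$. Consequently their images form a $k$-basis of $A$.
\end{thm}

\begin{proof}
\emph{Spanning.} Work modulo $\wt J_{>\g}$. For $i\in b_\g$, the sign vector $\g^i$ is feasible and $e_{\g^i}\equiv0$, by Corollary~\ref{cor-cone} and (A1). Then $u_ie_\g\equiv0$ by (A3), so $k[u]e_\g\equiv Re_\g$ by \eqref{eq-R}. Moreover, for $\b\in\PC$,
\begin{equation}\label{eq-exit}
\b\not\preceq\g\quad\Longrightarrow\quad p_{\g\b}=p_{\g\g^i}\,p_{\g^i\b}\ \text{ for some }i\in b_\g,
\end{equation}
as we may take any $i\in b_\g\cap S_{\g\b}$. For such $\b$ we get $p_{\g\b}\equiv0$, and likewise $p_{\b\g}\equiv0$. By Lemma~\ref{lem-mult}, the $c^\g_{\a\b}$ therefore span $\wt J_{\ge\g}/\wt J_{>\g}$ over $R$. The spanning claims follow by descending induction on $\g$.

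\emph{Independence.} For $\g\in\PC$, let $C=\{\a\in\PC\mid\a\preceq\g\}$ and let $T$ be the domain $k[x_1,\dots,x_n]/(x_i\mid i\in b_\g)$. Write $m_{\a\b}$ for the matrix units of $\mathrm{Mat}_C(T)$, with $m_{\a\b}=0$ if either index lies outside $C$. Define $\rho_\g\colon kQ\otimes k[u]\to\mathrm{Mat}_C(T)$ by
\[ e_\a\mapsto m_{\a\a},\qquad p(\a,\a^i)\mapsto x_i\,m_{\a\a^i},\qquad u_i\mapsto x_i^2. \]
By Corollary~\ref{cor-cone}(2), an arrow of $Q$ that leaves $C$ has its label in $b_\g$. Hence every path from $\a$ to $\b$ with labels $i_1,\dots,i_r$ is sent to $x_{i_1}\cdots x_{i_r}m_{\a\b}$, whether or not it stays in $C$. It follows that $\rho_\g$ respects (A1)--(A3) and descends to $\wt A$.

Suppose there is a nontrivial $R$-linear relation. Multiplying by idempotents, we may take it to be $\sum_\d r_\d\,c^\d_{\a\b}=0$ with $\a$ and $\b$ fixed. Let $\g$ be least with $r_\g\neq0$. Every $\d>\g$ lies outside $C$, so $\rho_\g$ kills $e_\d$ and hence $c^\d_{\a\b}$. This leaves
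\[ r_\g(x_1^2,\dots,x_n^2)\;x_{S_{\a\g}}\,x_{S_{\g\b}}=0\quad\text{in }T. \]
The first factor is nonzero by \eqref{eq-R}, and the others are nonzero because $\a,\b\preceq\g$. This is a contradiction.
\end{proof}

\section{Modules over $A$}\label{sec-mod}

In this section we deduce Theorem~\ref{thm-main}. By Theorem~\ref{thm-basis}, $A$ is finite dimensional and $A_0$ has basis $\{e_\a\}_{\a\in\PC}$. So the simple right modules are the one-dimensional heads $L_\a$ of the projectives $P_\a=e_\a A$. The \emph{standard modules} are
\[ V_\a=P_\a\Big/\sum_{i\in b_\a}p_{\a\a^i}A. \]
Let $V'_\a$ be the quotient of $Ae_\a$ that corresponds to $V_\a$ under the anti-involution, and let $J_{\ge\g}$ and $J_{>\g}$ be the images in $A$ of $\wt J_{\ge\g}$ and $\wt J_{>\g}$.

\subsection{$A$ is quasi-hereditary}

\begin{prop}\label{prop-layers}
The modules $V_\g$ and $V'_\g$ have bases $\{p_{\g\b}\}_{\b\preceq\g}$ and $\{p_{\b\g}\}_{\b\preceq\g}$. Multiplication induces an isomorphism of graded bimodules
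\begin{equation}\label{eq-layers}
V'_\g\otimes_kV_\g\xrightarrow{\ \sim\ }J_{\ge\g}/J_{>\g}.
\end{equation}
\end{prop}

\begin{proof}
We have $e_\g J_{>\g}=\sum_{\d>\g}p_{\g\d}A=\sum_{i\in b_\g}p_{\g\g^i}A$, where the two inclusions in the last equality come from \eqref{eq-exit} and Corollary~\ref{cor-cone}(3). Thus $V_\g=e_\g(J_{\ge\g}/J_{>\g})$, which has basis $c^\g_{\g\b}=p_{\g\b}$ by Theorem~\ref{thm-basis}. The same holds on the left. So \eqref{eq-layers} is well defined, and it takes a basis to a basis.
\end{proof}

To say that $A$ is \emph{quasi-hereditary} with standard modules $V_\a$, for a given partial order on $\PC$, means that $\ker(V_\a\to L_\a)$ is filtered by simples with smaller index and $\ker(P_\a\to V_\a)$ by standards with larger index.

\begin{thm}\label{thm-qh}
The module $P_\a$ has a filtration whose subquotients are the $V_\g$ with $\g\succeq\a$, each occurring once, generated in degree $|S_{\a\g}|$. The algebra $A$ is quasi-hereditary for the order generated by $\preceq$.
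\end{thm}

\begin{proof}
Filter $P_\a$ by the submodules $e_\a J_{\ge\g}$. By \eqref{eq-layers} the subquotients are $e_\a V'_\g\otimes_kV_\g$, and $e_\a V'_\g$ has basis $p_{\a\g}$ if $\a\preceq\g$ and is zero otherwise. The top subquotient is $V_\a$. Finally, the basis of $V_\a$ shows that $\ker(V_\a\to L_\a)$ has composition factors $L_\b$ with $\b\prec\a$.
\end{proof}

\subsection{$A$ is Koszul}
A graded projective resolution is \emph{linear} if its $m$th term is generated in degree $m$, and $A$ is \emph{Koszul} if every $L_\a$ has such a resolution. By considering minimal resolutions, this is equivalent to $\Tor^A_m(A_0,A_0)$ being concentrated in degree $m$ for all $m$.

\begin{prop}\label{prop-res}
Each $V_\a$, and hence each $V'_\a$, has a linear projective resolution.
\end{prop}

\begin{proof}
Let $\Pi=\bigoplus_{S\subset b_\a}e_{\a^S}A$, with the generator $e_{\a^S}$ in homological and internal degree $|S|$. All the $\a^S$ are feasible by Corollary~\ref{cor-cone}(1). For $i\in S$, map the summand $S$ to the summand $S\setminus i$ by left multiplication by $(-1)^{|\{j\in S\,\mid\, j<i\}|}\,p_{\a^{S\setminus i}\a^S}$. By (A2) this makes $\Pi$ a complex, and $H_0(\Pi)=V_\a$.

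The subcomplexes $\Pi J_{\ge\g}$ filter $\Pi$ with subquotients $(\Pi\otimes_AV'_\g)\otimes_kV_\g$. So it suffices to show that $\Pi\otimes_AV'_\g=\bigoplus_Se_{\a^S}V'_\g$ has no homology in positive degrees. This complex has one basis vector $p_{\a^S\g}$ for each $S\subset b_\a$ such that $\a^S$ agrees with $\g$ on $b_\g$. If $\g=\a$, only $S=\varnothing$ occurs.

If $\g\neq\a$, Lemma~\ref{lem-sep} gives $i\in b_\a\triangle b_\g$ with $\a(i)\ne\g(i)$. If $i\in b_\g\setminus b_\a$, no $S$ occurs. If $i\in b_\a\setminus b_\g$, then a set $S\ni i$ occurs exactly when $S\setminus i$ does. In that case $\a^S(i)=\g(i)$, so
\[ p_{\a^{S\setminus i}\a^S}\;p_{\a^S\g}=p_{\a^{S\setminus i}\g}. \]
The complex is thus the mapping cone of an isomorphism, and is exact.
\end{proof}

\begin{thm}\label{thm-koszul}
The algebra $A$ is Koszul.
\end{thm}

\begin{proof}
Call a complex of graded vector spaces \emph{diagonal} if its $m$th homology is concentrated in degree $m$ for all $m$. Tensor products and extensions of diagonal complexes are diagonal.

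Let $K$ and $K'$ be graded projective resolutions of $A_0$ as a right and as a left module. By \eqref{eq-layers}, the subcomplexes $K\otimes_AJ_{\ge\g}\otimes_AK'$ form a finite filtration of $K\otimes_AK'$ with subquotients
\[ (K\otimes_AV'_\g)\otimes_k(V_\g\otimes_AK'). \]
The two factors compute $\Tor^A(A_0,V'_\g)$ and $\Tor^A(V_\g,A_0)$, so they are diagonal by Proposition~\ref{prop-res}. Hence $K\otimes_AK'$, which computes $\Tor^A(A_0,A_0)$, is diagonal.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Koszulity when $\PB$ is not Euclidean}\label{sec-general}

In this section $\PB$ is any generic program, and we prove Theorem~\ref{thm-general}. With no order on $\PC$ available, we do use face rings and duality.

The dual program $\PB^\vee=(\wt\MC^\vee,f,g)$ is generic. Its feasible set is $\BC$ and its bounded set is $\FC$ \cite[Corollary 10.1.11]{OM}. By \eqref{eq-R}, $U^\perp$ is a parameter space for it. Put $A^\vee=A(\PB^\vee,U^\perp)$, with the $t_i$ and $R^\vee=\Sym U$ in the roles of the $u_i$ and $R$. We will extend the projectives of $A$ and $A^\vee$ to modules over polynomial rings, whose syzygies are generated at $\FC\setminus\BC$ and at $\BC\setminus\FC$ respectively. Koszulity then follows because these sets are disjoint from each other and from $\PC$.

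\subsection{Face rings}
Introduce variables $x_i$ and $y_i$ of degree one with $x_i^2=u_i$ and $y_i^2=t_i$. A \emph{cubical module} over $k[x]$ is a graded module $N$ with a graded decomposition $N=\bigoplus_{\g\in\{+,-\}^E}N(\g)$ such that $x_iN(\g)\subset N(\g^i)$. The same definition applies over $k[y]$. Let $G_\a$ and $G^\vee_\a$ be the cubical modules $k[x]$ and $k[y]$ with generator placed at $\a$. For $\a\in\PC$, set
\[ N_\a=G_\a/(x_S\mid\a^S\notin\BC),\qquad N^\vee_\a=G^\vee_\a/(y_S\mid\a^S\notin\FC). \]
Duality exchanges these modules, so each lemma below has a dual version. The first two are forms of \cite[Theorem 5.12 and Lemma 5.7]{KM}.

\begin{lem}\label{lem-N}
Let $\a\in\PC$. Then $N_\a(\g)=0$ for $\g\notin\BC$. For $\g\in\FC$ there are $k[u]$-linear isomorphisms $e_\a\wt Ae_\g\cong N_\a(\g)$, under which right multiplication by an arrow with label $i$ becomes multiplication by $x_i$.
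\end{lem}

\begin{proof}
We have $N_\a(\g)=k[u]\,x_{S_{\a\g}}$, which gives the first claim. Letting arrows act by the $x_i$ therefore makes $\bigoplus_{\g\in\FC}N_\a(\g)$ a right $\wt A$-module, and we obtain surjections with $p_{\a\g}\mapsto x_{S_{\a\g}}$. The nonzero monomials of $N_\a$ are linearly independent. So it remains to show that $h\,x_{S_{\a\g}}=0$ implies $h\,p_{\a\g}=0$ for a monomial $h\in k[u]$.

Suppose $x_S$ divides $h\,x_{S_{\a\g}}$ and an increasing direction $Z$ conforms to $\a^S$. Then $\d=Z\circ\a$ is feasible and unbounded, and $S_{\a\d}\subset S$. Since $S_{\a\d}\cap S_{\d\g}\subset S\setminus S_{\a\g}$, the monomial $u_{S_{\a\d}\cap S_{\d\g}}$ divides $h$. By Lemma~\ref{lem-mult}, $h\,p_{\a\g}$ is a multiple of $p_{\a\d}p_{\d\g}=0$.
\end{proof}

Let $Y$ be a feasible covector. Write $Y[S]$ and $Y^S$ for $Y$ with its entries on $S$ set to zero and reversed, respectively. For $W\subset E\setminus z(Y)$, define
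\[ \G(Y,W)=\{S\subset W\mid Y[S]\text{ is feasible}\}. \]
This is a simplicial complex by \eqref{eq-fill}. By \eqref{eq-fill} and repeated elimination, $\b[S]$ is feasible if and only if $\b^{S'}$ is feasible for all $S'\subset S$. Thus $N^\vee_\b$ is the face ring $k[\G(\b,E)]$ in the variables $y_i$.

\begin{lem}\label{lem-free}
For $\b\in\PC$, the module $N^\vee_\b$ is free over $R^\vee$.
\end{lem}

\begin{proof}
For $\s\in\{+,-,0,*\}^E$, let $\D_\s$ consist of the subsets of $z(Y)$, for all feasible $Y$ conforming to $\s$ on $\{i\mid\s(i)\neq*\}$. Then $\D_\b=\G(\b,E)$. We show that $k[\D_\s]$ is free by induction on the number of entries $\pm$ in $\s$.

If there are none, the facets of $\D_\s$ are the bases of $M$ containing $z(\s)$. So $k[\D_\s]$ is zero or the face ring of a matroid of rank $d$, which is Cohen--Macaulay \cite[Section III.3]{St}. On each facet $b$, the quadrics in $U$ restrict to the span of the $y_i^2$ with $i\in b$. Hence a basis of $U$ is a homogeneous system of parameters, and $k[\D_\s]$ is free over $R^\vee$.

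Now fix $i$ with $\s(i)=\pm$, and let $\D_+,\D_-,\D_0,\D_*$ be the complexes obtained by varying this entry. Clearly $\D_+\cup\D_-=\D_*$, and eliminating $i$ shows $\D_+\cap\D_-=\D_0$. We obtain an exact sequence
\[ 0\to k[\D_*]\to k[\D_+]\oplus k[\D_-]\to k[\D_0]\to0. \]
The ends are free by induction. So $k[\D_\pm]$ is graded projective, and hence free.
\end{proof}

\begin{lem}\label{lem-acyclic}
Let $\b\in\PC$ and $\varnothing\ne W\subset E$. If $\b^W$ is feasible or unbounded, then $\G(\b,W)$ is acyclic, that is, its reduced homology vanishes.
\end{lem}

\begin{proof}
We first show, by induction on $|W|$, that $\G(Y,W)$ is acyclic whenever $Y$ and $Y^W$ are feasible and $W\neq\varnothing$. (For polyhedra, this is the familiar acyclicity of the part of the boundary visible from an outside point.) Take a taut path from $Y^W$ to $Y$ in the tope graph of $\NC/z(Y)$. As in Section~\ref{subsec-taut}, its first step gives $i\in W$ such that $Y^W[i]$ is feasible. If $W=\{i\}$, the complex is a point. Otherwise the deletion of $i$ is $\G(Y,W\setminus i)$, and if $i$ is a vertex its link is $\G(Y[i],W\setminus i)$. Both are acyclic by induction, since $Y^{W\setminus i}$ and $Y[i]^{W\setminus i}=Y^W[i]$ are feasible. Hence $\G(Y,W)$ is acyclic.

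Now suppose an increasing direction $Z$ conforms to $\b^W$. The set $W'=W\setminus z(Z)$ is nonempty because $\b$ is bounded. Filter the augmented chain complex of $\G(\b,W)$ by the number of vertices of a face that lie in $z(Z)$. The subquotients are sums of shifted augmented chain complexes of $\G(\b[S],W')$, where $S\subset W\cap z(Z)$ and $\b[S]$ is feasible. Since $\b[S]^{W'}=Z\circ\b[S]$ is feasible, these are exact by the first paragraph.
\end{proof}

We use a bar to denote $-\otimes_Rk$ or $-\otimes_{R^\vee}k$.

\begin{cor}\label{cor-syz}
For $\b\in\PC$, the kernel of $\ov G{}^\vee_\b\to\ov N{}^\vee_\b$ has a finite resolution by sums of shifts of the $\ov G{}^\vee_\g$ with $\g\in\BC\setminus\FC$. Dually, the kernel of $\ov G_\b\to\ov N_\b$ has one by sums of shifts of the $\ov G_\g$ with $\g\in\FC\setminus\BC$.
\end{cor}

\begin{proof}
Hochster's formula \cite[Section II.4]{St} states that the $j$th term of the minimal free resolution of a face ring $k[\D]$ is generated in squarefree multidegrees $W$, with $\dim\wt H_{|W|-j-1}(\D|_W;k)$ generators in multidegree $W$. For $N^\vee_\b$, such a generator is placed at $\b^W$. If $j>0$, then $W\ne\varnothing$, so $\b^W\in\BC\setminus\FC$ by Lemma~\ref{lem-acyclic}. The resolution stays exact after applying the bar, since $k[y]$ and $N^\vee_\b$ are free over $R^\vee$.
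\end{proof}

\subsection{The proof of Theorem~\ref{thm-general}}
Let $N$ and $N'$ be finitely generated cubical modules over $k[x]$ and $k[y]$, killed by $U^\perp$ and $U$ respectively. Put $\e_i(\g)=\prod_{j<i}\g(j)$ and, using graded duals, define
\[ \langle N,N'\rangle=\bigoplus_\g N(\g)\otimes_kN'(\g)^*,\qquad \partial=\sum_i\e_i(\g)\,x_i\otimes y_i^*\ \text{ on the summand }\g. \]
The homological degree is the degree in $N'$, and the internal degree is the sum of the degrees in $N$ and $N'$. The signs make the mixed terms of $\partial^2$ cancel. What remains is the action of $\sum_iu_i\otimes t_i$, which is zero because this tensor lies in $U^\perp\otimes k^E+(k^E)^*\otimes U$. So $\langle N,N'\rangle$ is a complex, and the construction is an exact functor of each variable.

\begin{lem}\label{lem-pair}
For sign vectors $\a\ne\b$, the complex $\langle\ov G_\a,\ov G{}^\vee_\b\rangle$ is exact. For $\a=\b$ its homology is $k$, in degree zero.
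\end{lem}

\begin{proof}
The ring $\Lambda=k[x]/(U^\perp)$ is a complete intersection of quadrics, since $k[x]$ is free over $R$. Such rings are Koszul by Tate's resolution \cite{Tate}, so the Koszul complex $\Lambda\otimes(\Lambda^!)^*$ resolves $k$ \cite[Section 2.6]{BGS}. The quadratic dual $\Lambda^!$ has generators $\eta_i$, with relations $\eta_i\eta_j=-\eta_j\eta_i$ for $i\neq j$ and $\sum a_i\eta_i^2=0$ for $\sum a_it_i\in U$. The operators $\e_iy_i$ on $G^\vee_\b$ anticommute and square to $t_i$, and their ordered monomials carry $1$ to the monomial basis up to sign. They therefore make $\ov G{}^\vee_\b$ a free $\Lambda^!$-module of rank one. This identifies $\bigoplus_\a\langle\ov G_\a,\ov G{}^\vee_\b\rangle$ with the Koszul complex, and the class $1\otimes1^*$ lies in the summand $\a=\b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Let $\a,\b\in\PC$. We apply Corollary~\ref{cor-syz} and Lemma~\ref{lem-pair} to the maps
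\[ \langle\ov N_\a,\ov N{}^\vee_\b\rangle\longleftarrow\langle\ov G_\a,\ov N{}^\vee_\b\rangle\longrightarrow\langle\ov G_\a,\ov G{}^\vee_\b\rangle. \]
The module $\ov N{}^\vee_\b$ is resolved by modules $\ov G{}^\vee_\g$ with $\g\in\BC$, so $\langle\ov G_\d,\ov N{}^\vee_\b\rangle$ is exact for $\d\notin\BC$. The kernel of $\ov G_\a\to\ov N_\a$ is resolved by such $\ov G_\d$, so the left map is a quasi-isomorphism. So is the right map, because $\a\notin\BC\setminus\FC$. Hence $\langle\ov N_\a,\ov N{}^\vee_\b\rangle$ has homology $k$ in degree zero if $\a=\b$, and is exact otherwise.

By Lemma~\ref{lem-N} and its dual, only summands with $\g\in\BC\cap\FC$ contribute, and
\[ \bigoplus_{\a,\b\in\PC}\langle\ov N_\a,\ov N{}^\vee_\b\rangle=\bigoplus_{\g\in\PC}Ae_\g\otimes_k(A^\vee e_\g)^*. \]
The differential is built from right multiplications by arrows. So this is a linear projective resolution of the left module $A_0$, and $A\cong A^{\mathrm{op}}$ is Koszul. The resolution is minimal, so it identifies $\Ext_A(A_0,A_0)$ with $A^\vee$ as a vector space. The class of $a\in A^\vee$ lifts to the chain map given by the transpose of left multiplication by $a$. Thus the Yoneda algebra is isomorphic to $(A^\vee)^{\mathrm{op}}\cong A^\vee$.
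\end{proof}

\end{document}
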